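\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,fullpage,array}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\newenvironment{proof}{\noindent{\it Proof. }}{\hfill$\Box$\par\medskip}

\newcommand{\OB}[1]{B_{#1}}
\newcommand{\BB}[1]{\bar{B}_{#1}}
\newcommand{\mr}{\mathit{max\_r}}
\newcommand{\key}{\mathit{key}}
\newcommand{\cnt}{\mathit{cnt}}
\newcommand{\val}{\mathit{val}}
\newcommand{\tp}{\mathit{top}}

\title{\bf Minmax-Regret Broadcasting in Heterogeneous Tree Networks in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study broadcasting under the postal model in a tree whose edge weights are only known to lie in given intervals. A minmax-regret broadcast center is a vertex whose broadcast time exceeds the optimum by the least amount in the worst case. We find one deterministically in $O(n)$ time, which is optimal and improves the $O(n\log n\log\log n)$ bound of Tsou, Lin, and Chen. Like theirs, the algorithm uses the floor function to fill buckets. Without it, the complexity on trees of maximum degree $\Delta$ is shown to be $\Theta(n\log\Delta)$.
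\end{abstract}

\section{Introduction}\label{sec:intro}

Let $T$ be a tree network with $n$ vertices, in which a message must be sent from one vertex to all the others. Under the postal model~\cite{BK94,SLL16}, a vertex that holds the message connects to its neighbors one at a time, spending $\rho$ time units on each connection. Transmission along an edge $(u,v)$ takes a further $w_{u,v}$ time units, during which the sender may set up other connections. Thus, if $v$ is the $k$-th neighbor called by $u$, then $v$ is informed $k\rho+w_{u,v}$ time units after $u$. A vertex from which the broadcast can be finished soonest is a \emph{broadcast center}.

Slater et al.~\cite{SCH81} showed that computing broadcast times is NP-hard on general graphs, and found the broadcast centers of an unweighted tree in linear time. Su et al.~\cite{SLL16} obtained linear time for weighted trees under the postal model, using buckets in place of sorting.

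When each $w_{u,v}$ is only known to lie in an interval $[w^-_{u,v},w^+_{u,v}]$, one may ask for a vertex of minmax regret, that is, one whose largest possible loss against the best vertex in hindsight is smallest. For $\rho=0$ this is the minmax-regret 1-center problem with unit vertex weights and uncertain edge lengths. On trees, it was solved in $O(n^2\log n)$ time by Averbakh and Berman~\cite{AB00} and in $O(n\log n)$ time by Burkard and Dollani~\cite{BD02}. For $\rho>0$, Tsou, Lin, and Chen~\cite{TLC24} gave an $O(n\log n\log\log n)$-time algorithm, which is the fastest that we know of. After an $O(n\log n)$-time preprocessing, it evaluates the maximum regret at $O(\log n)$ centroids, in $O(n\log\log n)$ time each. They left open whether their bound can be improved, even to $O(n\log n)$.

In this paper, we solve the problem in $O(n)$ time for every $\rho\ge0$, with centers located at vertices as in~\cite{TLC24}. We use a unit-cost real RAM that has the usual operations on $O(\log n)$-bit integers and can take the floor of a number in $[0,n]$. The buckets of~\cite{SLL16,TLC24} need the floor function as well. We also show that it cannot be avoided when $\rho>0$: in the algebraic computation tree model, the complexity is $\Theta(n\log\Delta)$ on trees of maximum degree $\Delta$. For $\rho=0$ our algorithm takes no floors. Table~\ref{tab:result} lists the bounds.

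\begin{table}[htb]
\caption{Finding a minmax-regret center of a tree with uncertain edge weights.}
\label{tab:result}
\medskip
\centering\small
\renewcommand\arraystretch{1.3}
\begin{tabular}{l|ccc}
\hline
 & previous bound & this paper & this paper, no floors\\ \hline\hline
1-center ($\rho=0$) & $O(n\log n)$~\cite{BD02} & $\Theta(n)$ & $\Theta(n)$\\
broadcasting ($\rho>0$) & $O(n\log n\log\log n)$~\cite{TLC24} & $\Theta(n)$ & $\Theta(n\log\Delta)$\\ \hline
\end{tabular}
\end{table}

The algorithm has three ingredients. First, we define a \emph{surrogate regret} that differs from the maximum regret by at most $\rho$, whatever the depth and the degrees of $T$. Regret grows by at least $\rho$ with each edge, so a minimizer of the surrogate is within one edge of an optimal vertex, and only two exact evaluations are needed. Second, we minimize the surrogate in linear time by prune-and-search, following the scheme of Megiddo~\cite{Meg83} for the weighted center of a tree. Each round discards vertices against which regret is measured, in addition to candidate centers. Third, we evaluate the maximum regret of a vertex in linear time. We use the candidate scenarios discovered in~\cite{TLC24}. They are defined by a sorted order, and the difficulty is to find the best of them without sorting.

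Section~\ref{sec:prelim} gives notation and basic properties. Section~\ref{sec:alg} describes the algorithm and states the results. Section~\ref{sec:correct} proves correctness, Section~\ref{sec:time} proves the upper and lower bounds on the running time, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

A \emph{scenario} $s$ assigns to each edge $(u,v)$ a weight $w^s_{u,v}\in[w^-_{u,v},w^+_{u,v}]$, where $w^-_{u,v}\ge0$. The superscripts $+$ and $-$ refer to the scenarios in which all weights are at their upper and lower limits, respectively. For $x\ne y$, let $\OB{x,y}$ be the component of $T-x$ containing $y$, and let $\BB{x,y}=T-\OB{x,y}$. We identify a subtree with its vertex set. Let $d_{x,y}$ be the number of edges on the $x$-to-$y$ path, let $D^s(x,y)$ be the sum of $\rho+w^s_{u,v}$ over these edges, and put $D=D^+$.

We write $b^s(x)$ for the minimum time in which $x$ can broadcast over $T$ under $s$, and $b^s(x|y)$ for the minimum time in which $x$ can broadcast over $\BB{x,y}$. The latter depends on $y$ only through the first edge of the $x$-to-$y$ path. Raising one edge weight by $\delta$ raises each of these times by an amount in $[0,\delta]$, because this is so for every fixed schedule. The \emph{maximum regret} of $x$ is
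\[
\mr(x)=\max_{s}\ \max_{y\in V(T)}\{b^s(x)-b^s(y)\},
\]
and a scenario attaining it is a \emph{worst-case scenario} for $x$. A \emph{minmax-regret broadcast center} is a vertex that minimizes $\mr$. The minimum value is denoted by $r^*$.

For a multiset $A$ of nonnegative numbers $f_1\ge\dots\ge f_h$, let $\nu_A(t)$ be the number of its elements that are at least $t$, and define
\begin{equation}\label{eq:F}
F(A)=\max_{1\le k\le h}\{k\rho+f_k\}=\max_{t\le f_1}\{t+\rho\,\nu_A(t)\},\qquad F(\emptyset)=0.
\end{equation}
By an exchange argument, no other ordering of $A$ makes the first maximum smaller. The \emph{branch time} at $u$ of a neighbor $v$ is $w^s_{u,v}+b^s(v|u)$. Hence $b^s(u)$ is $F$ of all the branch times at $u$, and $b^s(u|v)$ is $F$ of those other than the one of $v$ (see~\cite{SLL16}). Let $A+m$ denote $A$ with one more element $m\ge0$. Then
\begin{equation}\label{eq:insert}
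\max\{F(A),\rho+m\}\le F(A+m)\le\rho+\max\{F(A),m\},
\end{equation}
where the upper bound comes from placing $m$ first. In particular, $F(A+m)=\rho+m$ if $m\ge F(A)$.

The next lemma is essentially Lemmas~3--5 of~\cite{TLC24}. We include a proof that also covers $\rho=0$.

\begin{lemma}[\cite{TLC24}]\label{lem:path}
Let $s$ be a scenario.
\begin{itemize}
\item[(a)] If $x\ne y$, then $b^s(x)\ge D^s(x,y)+b^s(y|x)$. If $v\neq y$ is on the $u$-to-$y$ path, then $b^s(v|y)\ge D^s(u,v)+b^s(u|y)$.
\item[(b)] There is a broadcast center $\kappa$ under $s$ such that $b^s(x)=D^s(x,\kappa)+b^s(\kappa|x)$ for all $x\ne\kappa$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows by applying $F(A+m)\ge\rho+m$ along the path. For (b), start anywhere and move from $u$ to a neighbor $v$ whenever $b^s(v|u)>b^s(u|v)$. This walk never reverses an edge, so it stops at some vertex $\kappa$. Let $x=v_0,v_1,\dots,v_k=\kappa$ be a path with $k\ge1$. By (a) and the choice of $\kappa$, for $0\le i<k$ we have
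\[
b^s(v_i|\kappa)\le b^s(v_{k-1}|\kappa)\le b^s(\kappa|x)\le b^s(v_{i+1}|x).
\]
So the equality $F(A+m)=\rho+m$ applies at each $v_i$ with $i<k$, where $m$ is the branch time of $v_{i+1}$. This gives the formula for $b^s(x)$. Finally, (\ref{eq:insert}) gives $b^s(\kappa)\le D^s(v_{k-1},\kappa)+b^s(\kappa|x)\le b^s(x)$.
\end{proof}

Define $\psi(x,x)=0$ and, for $x\ne y$,
\[
\psi(x,y)=\max_s\{D^s(x,y)+b^s(y|x)-b^s(y)\}.
\]

\begin{lemma}\label{lem:psi}
We have $\mr(x)=\max_y\psi(x,y)$. If $z\ne y$ is on the $x$-to-$y$ path, then $\psi(x,y)\ge\psi(z,y)+d_{x,z}\,\rho$.
\end{lemma}
\begin{proof}
Parts (a) and (b) of Lemma~\ref{lem:path} give the two inequalities of the first statement. The second holds because $b^s(y|x)=b^s(y|z)$ and $D^s(x,y)\ge D^s(z,y)+d_{x,z}\,\rho$ for every $s$.
\end{proof}

A vertex $y$ with $\psi(x,y)=\mr(x)$ is called a \emph{witness} of $x$.

\section{Finding a minmax-regret broadcast center}\label{sec:alg}

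It was shown in~\cite[Lemma 7]{TLC24} that evaluating the maximum regret of a vertex reveals the direction of an optimal vertex. The following lemma shows that one step in that direction is enough if the vertex is nearly optimal.

\begin{lemma}\label{lem:round}
Suppose $0<\mr(x_0)\le r^*+\rho$. Let $y_0$ be a witness of $x_0$, and let $x_1$ be the neighbor of $x_0$ in $\OB{x_0,y_0}$. Then $x_0$ or $x_1$ is a minmax-regret broadcast center.
\end{lemma}
\begin{proof}
Assume that neither is, and let $\kappa^*$ be one. Let $y_1$ be a witness of $x_1$. Since $\mr(x_1)>r^*\ge0$, we have $y_1\ne x_1$. For $i=0,1$ we have $\kappa^*\in\OB{x_i,y_i}$, for otherwise $x_i$ is on the $\kappa^*$-to-$y_i$ path and Lemma~\ref{lem:psi} gives $r^*\ge\mr(x_i)$. The case $i=0$ shows that $x_1$ is an inner vertex of the $x_0$-to-$\kappa^*$ path. The case $i=1$ then shows that $x_1$ is on the $x_0$-to-$y_1$ path. By Lemma~\ref{lem:psi}, $\mr(x_0)\ge\mr(x_1)+\rho>r^*+\rho$, a contradiction.
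\end{proof}

To find such an $x_0$, we replace $\psi$ by a function that involves only the two extreme scenarios. For $x\ne y$, define
\begin{align*}
M(x,y)&=\max\{b^-(v|y)+D(v,y)\mid v\ne y\text{ is on the $x$-to-$y$ path}\},\\
\varphi(x,y)&=D(x,y)-\max\{0,\,M(x,y)-b^+(y|x)\}.
\end{align*}
Put $M(x,x)=-\infty$ and $\varphi(x,x)=0$. The \emph{surrogate regret} of $x$ is $\Phi(x)=\max_y\varphi(x,y)$. We show in Section~\ref{sec:correct} that $\Phi(x)-\rho\le\mr(x)\le\Phi(x)$. If $z$ is on the $x$-to-$y$ path, then the definition of $M$ gives
\begin{equation}\label{eq:M}
M(x,y)=\max\{M(x,z)+D(z,y),\,M(z,y)\}.
\end{equation}

\begin{lemma}\label{lem:gate}
Suppose that $z$ is on the $x$-to-$y$ path. Then $\Phi(x)\ge\varphi(z,y)$. If $z\ne y$, then
\begin{equation}\label{eq:gate}
\varphi(x,y)=D(x,z)+\min\{\varphi(z,y),\ b^+(y|z)-M(x,z)\}.
\end{equation}
\end{lemma}
\begin{proof}
The cases $z=x$ and $z=y$ are trivial, so let $z$ be an inner vertex. Substituting (\ref{eq:M}) and $b^+(y|x)=b^+(y|z)$ into the definition of $\varphi$ gives (\ref{eq:gate}). By Lemma~\ref{lem:path}(a), $b^-(v|z)\le b^-(z|y)$ for each $v\ne z$ on the $x$-to-$z$ path. Hence $M(x,z)\le b^-(z|y)+D(x,z)$. Since also $M(z,y)\ge b^-(z|y)+D(z,y)$, we obtain
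\[
D(x,z)+b^+(y|z)-M(x,z)\ \ge\ b^+(y|z)-b^-(z|y)\ \ge\ \varphi(z,y).
\]
So (\ref{eq:gate}) implies $\varphi(x,y)\ge\varphi(z,y)$.
\end{proof}

The overall procedure is Algorithm~\ref{alg:main}.

\begin{algorithm}[htb]
\caption{Finding a minmax-regret broadcast center}\label{alg:main}
\begin{algorithmic}[1]
\State compute $b^-(u|v)$ and $b^+(u|v)$ for all ordered pairs of adjacent vertices;
\State find a minimizer $x_0$ of $\Phi$ by Algorithm~\ref{alg:prune};
\State \textbf{if} $\rho=0$ \textbf{then return} $x_0$;
\State compute $\mr(x_0)$ and a witness $y_0$ of $x_0$;
\State \textbf{if} $\mr(x_0)=0$ \textbf{then return} $x_0$;
\State compute $\mr(x_1)$, where $x_1$ is the neighbor of $x_0$ in $\OB{x_0,y_0}$;
\State \Return one of $x_0,x_1$ with the smaller maximum regret.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:prune} minimizes $\Phi$. It keeps a subtree $X$ of candidates and a set $Y\subseteq V(T)-X$ of other vertices that may still determine $\Phi$ on $X$. The \emph{gate} of $y\in Y$ is the first vertex of $X$ on a path from $y$ to $X$. Each $v\in X$ has a \emph{load}, which is one plus the number of vertices of $Y$ with gate $v$. A \emph{centroid} of $X$ is a vertex $z$ such that each component of $X-z$ has at most half of the total load. To \emph{shrink} $X$ to a subtree $X'$ is to move $X-X'$ from $X$ to $Y$. To \emph{test} $x\in X$ is to compute $\max\{\varphi(x,y)\mid y\in X\cup Y\}$ and a vertex attaining it. This maximum will be shown to equal $\Phi(x)$.

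For $y\in Y$ with gate $z$, let $\key(y)=b^+(y|z)-\varphi(z,y)$. Which term attains the minimum in (\ref{eq:gate}) depends only on how $M(x,z)$ compares with $\key(y)$. The algorithm shrinks $X$ until this comparison is settled for half of the vertices with gate $z$. Of that half, only one vertex has to be kept.

\begin{algorithm}[htb]
\caption{Minimizing the surrogate regret}\label{alg:prune}
\begin{algorithmic}[1]
\State $X\gets V(T)$; $Y\gets\emptyset$;
\While{$|X|+|Y|\ge12$}
  \State test a centroid $z$ of $X$, and let $y^*$ attain the maximum;
  \State \textbf{if} $y^*=z$ or $X\cap\OB{z,y^*}=\emptyset$ \textbf{then return} a tested vertex of least $\Phi$;\label{ln:stop}
  \State shrink $X$ to $\{z\}\cup(X\cap\OB{z,y^*})$;\label{ln:shrink1}
  \State $Y_z\gets\{y\in Y\mid y\text{ has gate }z\}$; $\theta\gets$ a median of the keys in $Y_z$;
  \State $X_\theta\gets\{x\in X\mid M(x,z)\le\theta\}$; $X'\gets X_\theta$;
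  \If{$X_\theta\ne X$}
    \For{each edge $(v,u)$ with $v\in X_\theta$ and $u\in X-X_\theta$}
      \State $J(v,u)\gets\max\{\varphi(v,y)\mid y\in(X\cup Y)\cap\OB{v,u}\}$;
    \EndFor
    \State let $(v^*,u^*)$ maximize $J$, and test $v^*$;
    \State \textbf{if} $\Phi(v^*)=J(v^*,u^*)$ \textbf{then} $X'\gets X\cap\OB{v^*,u^*}$;
  \EndIf
  \If{$X'=X_\theta$}
    \State $Z\gets\{y\in Y_z\mid\key(y)\ge\theta\}$; choose $\hat y\in Z$ maximizing $\varphi(z,\hat y)$;
  \Else
    \State $Z\gets\{y\in Y_z\mid\key(y)\le\theta\}$; choose $\hat y\in Z$ maximizing $b^+(\hat y|z)$;
  \EndIf
  \State delete $Z-\{\hat y\}$ from $Y$, and shrink $X$ to $X'$;\label{ln:shrink2}
\EndWhile
\State test every vertex of $X$, and \Return a tested vertex of least $\Phi$.
\end{algorithmic}
\end{algorithm}

Our results are the following two theorems, which are proved in Sections~\ref{sec:correct} and~\ref{sec:time}.

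\begin{theorem}\label{thm:main}
For every $\rho\ge0$, Algorithm~\ref{alg:main} finds a minmax-regret broadcast center of an $n$-vertex tree with interval edge weights, together with its maximum regret, in $O(n)$ worst-case time. If $\rho=0$, it does not use the floor function.
\end{theorem}

\begin{theorem}\label{thm:algebraic}
Let $\rho>0$ and $\Delta\ge3$. In the algebraic computation tree model, $O(n\log\Delta)$ operations suffice to find a minmax-regret broadcast center of any $n$-vertex tree of maximum degree $\Delta$. For every $k\ge1$, there is such a tree with $n=k(\Delta+1)+1$ on which $\Omega(n\log\Delta)$ operations are necessary, even if $w^-=w^+$.
\end{theorem}

\section{Correctness}\label{sec:correct}

Correctness rests on two facts, proved in Sections~\ref{sec:fact1} and~\ref{sec:fact2}.

\begin{fact}\label{fact:approx}
For all $x,y\in V(T)$, we have $\varphi(x,y)-\rho\le\psi(x,y)\le\varphi(x,y)$.
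\end{fact}

\begin{fact}\label{fact:prune}
Algorithm~\ref{alg:prune} returns a minimizer of $\Phi$.
\end{fact}

Fact~\ref{fact:approx} and Lemma~\ref{lem:psi} give $\Phi(x)-\rho\le\mr(x)\le\Phi(x)$. So, if $\kappa^*$ is a minmax-regret broadcast center, then Fact~\ref{fact:prune} implies
\[
\mr(x_0)\le\Phi(x_0)\le\Phi(\kappa^*)\le r^*+\rho .
\]
If $\rho=0$, then $x_0$ is optimal and $r^*=\Phi(x_0)$. If $\mr(x_0)=0$, then $x_0$ is optimal too. In the remaining case, Lemma~\ref{lem:round} shows that Algorithm~\ref{alg:main} is correct.

\subsection{Proof of Fact~\ref{fact:approx}}\label{sec:fact1}

Let $x\ne y$, root $T$ at $x$, and let $\mu$ be the parent of $y$. As in~\cite{TLC24}, the \emph{base scenario} $\alpha$ gives upper weights to the edges of the $x$-to-$y$ path and of $\BB{y,x}$, and lower weights to all other edges. Let $m(x,y)$ be the branch time of $\mu$ at $y$ under $\alpha$. For a child $y$ of $x$, we have $m(x,y)=w^+_{x,y}+b^-(x|y)$. For a child $y'$ of $y\ne x$, we have
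\begin{equation}\label{eq:m}
m(x,y')=w^+_{y,y'}+F(A'+m(x,y)),
\end{equation}
where $A'$ consists of the numbers $w^-_{y,u}+b^-(u|y)$ for the children $u\ne y'$ of $y$.

Write $m=m(x,y)$ and $H=b^+(y|x)$. Let $A^s$ be the multiset of branch times of the children of $y$ under $s$, so that $F(A^s)=b^s(y|x)\le H$. Consider the expression $D^s(x,y)+b^s(y|x)-b^s(y)$. Raising a weight on the $x$-to-$y$ path by $\delta$ raises $D^s(x,y)$ by $\delta$ and $b^s(y)$ by at most $\delta$. Lowering a weight that is neither on this path nor in $\BB{y,x}$ does not raise $b^s(y)$. Neither change affects $b^s(y|x)$. So the expression has a maximizer that agrees with $\alpha$ outside $\BB{y,x}$, and
\begin{equation}\label{eq:g}
\psi(x,y)=D(x,y)-g,\qquad\text{where}\quad g=\min_s\{F(A^s+m)-F(A^s)\}.
\end{equation}
By (\ref{eq:insert}), taking $s=\alpha$ for the upper bound,
\begin{equation}\label{eq:gbounds}
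\max\{0,\rho+m-H\}\le g\le\rho+\max\{0,m-H\}.
\end{equation}

We claim that
\begin{equation}\label{eq:mM}
M(x,y)-\rho\le m(x,y)\le M(x,y).
\end{equation}
For each $v\ne y$ on the $x$-to-$y$ path, Lemma~\ref{lem:path}(a) gives
\[
\rho+m(x,y)=D(\mu,y)+b^\alpha(\mu|y)\ge D(v,y)+b^\alpha(v|y)\ge D(v,y)+b^-(v|y).
\]
This is the left inequality. The right one is proved by induction on $d_{x,y}$. For a child $y$ of $x$, we have $m(x,y)=M(x,y)-\rho$. In (\ref{eq:m}) we have $F(A')\le b^-(y|y')$, so (\ref{eq:insert}), the induction hypothesis, and (\ref{eq:M}) give
\[
m(x,y')\le D(y,y')+\max\{b^-(y|y'),M(x,y)\}=M(x,y').
\]
By (\ref{eq:gbounds}) and (\ref{eq:mM}), $g$ exceeds $\max\{0,M(x,y)-H\}$ by an amount in $[0,\rho]$. With (\ref{eq:g}), this is Fact~\ref{fact:approx}.

\subsection{Proof of Fact~\ref{fact:prune}}\label{sec:fact2}

Termination is shown in Section~\ref{sec:fact4}. We prove that $X$ remains a nonempty subtree and that the following invariants hold. Both are true initially, and together they imply Fact~\ref{fact:prune}.
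\begin{itemize}
\item[(I1)] $\Phi(x)=\max\{\varphi(x,y)\mid y\in X\cup Y\}$ for every $x\in X$.
\item[(I2)] Some minimizer of $\Phi$ lies in $X$ or has been tested.
\end{itemize}

If $y^*=z$, then $\Phi(z)=0$ and $z$ is a minimizer. Otherwise, Lemma~\ref{lem:gate} gives $\Phi(x)\ge\varphi(z,y^*)=\Phi(z)$ for all $x\notin\OB{z,y^*}$. Hence line~\ref{ln:stop} is correct and line~\ref{ln:shrink1} preserves (I2). It preserves (I1) because $X\cup Y$ is unchanged.

By (\ref{eq:M}), $M(x,z)$ does not decrease as $x$ moves away from $z$. So $X_\theta$ is a subtree containing $z$, and $X'$ is either $X_\theta$ or a component of $X-X_\theta$. We check line~\ref{ln:shrink2} in these two cases.

\medskip\noindent{\bf Case 1.} $X'=X\cap\OB{v^*,u^*}$. Here $\Phi(v^*)=\varphi(v^*,y)$ for some $y\in\OB{v^*,u^*}$. By Lemma~\ref{lem:gate}, $\Phi(x)\ge\Phi(v^*)$ for all $x\in X-X'$. Since $v^*$ has been tested, (I2) is preserved. For $x\in X'$ and $y\in Z$, we have $M(x,z)>\theta\ge\key(y)$. So (\ref{eq:gate}) gives $\varphi(x,y)=D(x,z)+b^+(y|z)-M(x,z)$, which is largest for $y=\hat y$. Thus (I1) is preserved.

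\medskip\noindent{\bf Case 2.} $X'=X_\theta$. Let $x\in X-X_\theta$, and let $(v,u)$ be the edge with $v\in X_\theta$, $u\in X-X_\theta$, and $x\in\OB{v,u}$. To prove (I2), we show $\Phi(x)\ge\Phi(v)$. Choose $y\in X\cup Y$ with $\varphi(v,y)=\Phi(v)$. If $y\notin\OB{v,u}$, then Lemma~\ref{lem:gate} applies directly. Otherwise $\Phi(v)=J(v,u)$. As we are not in Case~1, it follows that $(v,u)\ne(v^*,u^*)$, and so $x\notin\OB{v^*,u^*}$. Lemma~\ref{lem:gate} now gives
\[
\Phi(x)\ge J(v^*,u^*)\ge J(v,u)=\Phi(v).
\]
Finally, for $x\in X'$ and $y\in Z$, we have $M(x,z)\le\theta\le\key(y)$. So (\ref{eq:gate}) gives $\varphi(x,y)=D(x,z)+\varphi(z,y)$, which is largest for $y=\hat y$. Thus (I1) is preserved.

\section{Time complexity}\label{sec:time}

The time bound of Theorem~\ref{thm:main} follows from three facts, which are proved in Sections~\ref{sec:fact3}--\ref{sec:threshold}. Theorem~\ref{thm:algebraic} is proved in Section~\ref{sec:lower}.

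\begin{fact}\label{fact:pre}
The values $b^-(u|v)$ and $b^+(u|v)$ for all ordered pairs of adjacent vertices can be computed in $O(n)$ time.
\end{fact}

\begin{fact}\label{fact:prunetime}
Given these values, Algorithm~\ref{alg:prune} runs in $O(n)$ time, without the floor function.
\end{fact}

\begin{fact}\label{fact:eval}
Suppose $\rho>0$. For any vertex $x$, the value $\mr(x)$ and a witness of $x$ can be computed in $O(n)$ time.
\end{fact}

We use three known tools. A median can be found in linear time~\cite{BFPRT73}, and so can a centroid of a tree with vertex loads~\cite{Gol71}. Also, starting from the set $\{0,1,\dots,h\}$, an online sequence of $O(h)$ deletions and queries for the least remaining element that is at least $j$ can be processed in $O(h)$ time. This is the union-find algorithm of Gabow and Tarjan~\cite{GT85}, with a path as the union tree.

\subsection{Proof of Fact~\ref{fact:pre}}\label{sec:fact3}

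We first restate the bucket technique of~\cite{SLL16} and~\cite[Section 5.2]{TLC24} in a form that is needed again later. Let $I$ be a set of $h$ items with numbers $a_i\ge0$. For $S\subseteq I$, define
\[
\cnt(S,\sigma)=|\{i\in S\mid a_i\le\sigma\}|,\qquad P(S)=\max_{\sigma\ge0}\{\cnt(S,\sigma)-\sigma\}.
\]
The function $P$ is monotone in $S$, and $0\le P(S)\le|S|$. No $\sigma\ge h$ gives a positive term, so replacing each $a_i$ by $\min\{a_i,h\}$ leaves $P$ unchanged. We always make this replacement.

Put item $i$ into bucket $\lfloor a_i\rfloor$. For $0\le j\le h$, let
\begin{align*}
\tp_j(S)&=\max(\{j\}\cup\{a_i\mid i\in S,\ \lfloor a_i\rfloor=j\}),\\
\val_j(S)&=|\{i\in S\mid\lfloor a_i\rfloor\le j\}|-\tp_j(S).
\end{align*}
On $[j,j+1)$, the function $\cnt(S,\sigma)-\sigma$ is largest at $\sigma=\tp_j(S)$, where it equals $\val_j(S)$. Indeed, a larger $\sigma$ gains no item, and a smaller one loses an item while saving less than~$1$. Hence $P(S)=\max_j\val_j(S)$.

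\begin{lemma}\label{lem:allbutone}
The values $P(I)$ and $P(I-\{i\})$ for all $i\in I$ can be computed in $O(h)$ time. For a multiset $A$ of size $h$, so can $F(A)$ and the values of $F$ on all multisets obtained from $A$ by deleting one element.
\end{lemma}
\begin{proof}
Compute all $\val_j(I)$, their prefix and suffix maxima, and the two largest numbers in each bucket. Deleting an item of bucket $j$ leaves $\val_{j'}$ unchanged for $j'<j$ and lowers it by $1$ for $j'>j$. The new $\val_j$ is obtained from the two stored numbers. So each $P(I-\{i\})$ takes constant time.

Let $A=\{f_1,\dots,f_h\}$, where $f_1$ is a largest element. If $\rho=0$, the two largest elements determine all the answers, and no floors are needed. If $\rho>0$, put $a_i=(f_1-f_i)/\rho$. By (\ref{eq:F}), $F(\{f_i\mid i\in S\})=f_1+\rho P(S)$ whenever $1\in S$. The deletion of $f_1$ is handled by one separate computation.
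\end{proof}

Root $T$ anywhere and fix one of the two extreme scenarios. A bottom-up pass computes $b(u|v)$ for every $u$ with parent $v$. In a top-down pass, all branch times at a vertex $v$ are known when $v$ is reached, and Lemma~\ref{lem:allbutone} yields $b(v|u)$ for all children $u$. The time at each vertex is proportional to its degree, which proves Fact~\ref{fact:pre}.

\subsection{Proof of Fact~\ref{fact:prunetime}}\label{sec:fact4}

We store $X$ with its own adjacency lists. With each $y\in Y$, we store its gate $z$ and the two numbers $\varphi(z,y)$ and $b^+(y|z)$. Let $N=|X|+|Y|$.

For any nonempty subtree $X''\subseteq X$, the same data with respect to $X''$ can be computed for all of $(X\cup Y)-X''$ in $O(N)$ time, as follows. Traverse $X$ outward from $X''$. For each $v\in X-X''$, this gives its gate $z''$ in $X''$, the distance $D(z'',v)$, and, by (\ref{eq:M}), the value $M(z'',v)$. Since $b^+(v|z'')$ is known from Fact~\ref{fact:pre}, we obtain $\varphi(z'',v)$. For each $y\in Y$ whose old gate is $v$, we have $b^+(y|z'')=b^+(y|v)$, and (\ref{eq:gate}) gives $\varphi(z'',y)$ in constant time.

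This procedure carries out a shrink. With $X''=\{x\}$ it tests $x$, and with $X''=X_\theta$ it gives all the values $J(v,u)$. The values $M(x,z)$ for $x\in X$ come from a traversal starting at $z$, again by (\ref{eq:M}). Hence an iteration takes $O(N)$ time.

The component of $X-z$ that survives line~\ref{ln:shrink1} has load at most $N/2$. Every vertex of $X\cup Y$ that is not counted in this load, except $z$, belongs to $Y_z$. So $|Y_z|\ge N/2-1$. Since $|Z|\ge|Y_z|/2$, line~\ref{ln:shrink2} reduces $N$ by at least $N/4-3/2$, which is at least $N/8$ for $N\ge12$. The total time is therefore $O(n\sum_{i\ge0}(7/8)^i)=O(n)$.

\subsection{Proof of Fact~\ref{fact:eval}}\label{sec:fact5}

Root $T$ at $x$. By (\ref{eq:m}) and Lemma~\ref{lem:allbutone}, one top-down pass gives $D(x,y)$ and $m(x,y)$ for all $y\ne x$ in $O(n)$ time. By Lemma~\ref{lem:psi} and (\ref{eq:g}), it remains to compute $g$ in $O(h+1)$ time for a vertex $y\neq x$ with $h$ children.

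We use the notation of Section~\ref{sec:fact1}. If $m\ge H$, then $g=\rho+m-H$ by (\ref{eq:gbounds}). So assume $m<H$, which implies $h\ge1$. Let $I$ be the set of children of $y$, and let $f_i^-$ and $f_i^+$ be the branch times of $i\in I$ under the two extreme scenarios. Define
\[
a_i=\max\{0,(m-f_i^-)/\rho\},\qquad c_i=(f_i^+-m)/\rho,\qquad c_{\max}=\max_i c_i,
\]
and, with $P$ as in Section~\ref{sec:fact3},
\[
S(t)=\{i\in I\mid c_i<t\},\qquad G(t)=t-P(S(t)),\qquad G^*=\max_{t\le c_{\max}}G(t).
\]
The last maximum is attained at one of the $c_i$. The scenarios that appear in the next proof are the scenarios $\beta^j_{x,y}$ of~\cite{TLC24}.

\begin{lemma}\label{lem:formula}
If $m<H$, then $g=\rho\cdot\min\{1,\max\{0,1-G^*\}\}$.
\end{lemma}
\begin{proof}
Let $Q(A)=\max_{\lambda\le m}\{\lambda+\rho\,\nu_A(\lambda)\}$. Splitting the second maximum in (\ref{eq:F}) at $m$ gives $F(A+m)=\max\{F(A),\rho+Q(A)\}$. Hence
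\begin{equation}\label{eq:gQ}
g=\min_s\ \max\{0,\ \rho-(F(A^s)-Q(A^s))\}.
\end{equation}
Let $C(\lambda,\tau)$ be the number of children with $f_i^-\ge\lambda$ and $f_i^+<\tau$. Substituting $\tau=m+\rho t$ and $\lambda=m-\rho\sigma$ shows that
\[
\rho\,G(t)=\tau-\max_{\lambda\le m}\{\lambda+\rho\,C(\lambda,\tau)\}.
\]

Let $t\le c_{\max}$ and $\tau=m+\rho t$. Give upper weights to all edges in the branches with $f_i^+\ge\tau$, including their edges to $y$, and lower weights to all edges in the other child branches. The resulting multiset $A$ has an element that is at least $\tau$, so $F(A)\ge\tau+\rho\,\nu_A(\tau)$. Also, $\nu_A(\lambda)\le\nu_A(\tau)+C(\lambda,\tau)$ for every $\lambda$. Thus $F(A)-Q(A)\ge\rho\,G(t)$, and $g\le\rho\max\{0,1-G^*\}$ by (\ref{eq:gQ}). Moreover, $g\le\rho$ by (\ref{eq:gbounds}).

Conversely, let $A=A^s$ for any $s$. If $F(A)\le Q(A)$, then the term of $s$ in (\ref{eq:gQ}) is at least $\rho$. Otherwise, $F(A)=\tau+\rho\,\nu_A(\tau)$ for some $\tau$ with $m<\tau\le\max_if_i^+$. Each child counted by $C(\lambda,\tau)$ has its branch time in $[\lambda,\tau)$. So $\nu_A(\lambda)\ge\nu_A(\tau)+C(\lambda,\tau)$ for $\lambda\le m$, and $F(A)-Q(A)\le\rho\,G^*$. The term of $s$ is then at least $\rho\max\{0,1-G^*\}$.
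\end{proof}

Fact~\ref{fact:eval} now follows, because $G^*$ can be computed in $O(h)$ time, as shown next.

\subsection{Computation of $G^*$ without sorting}\label{sec:threshold}

Let $t_k=c_{\max}-h+k$ and $S_k=S(t_k)$ for $0\le k\le h$. For $t<t_0$, we have $G(t)<t_0\le G(c_{\max})$. So only $t\in[t_0,t_h]$ matters. Stage~1 evaluates $G$ at the points $t_k$. Stage~2 splits what remains into disjoint subproblems, one for each interval $[t_{k-1},t_k]$. Stages~3 and~4 solve each subproblem.

\medskip\noindent{\bf Stage 1.} We compute all $P(S_k)$, and numbers $\sigma_0\le\sigma_1\le\dots\le\sigma_h$ such that $\sigma_k$ maximizes $\cnt(S_k,\sigma)-\sigma$ over $\sigma\ge0$.

Group the items outside $S_0$ by $\lfloor c_i-t_0\rfloor$. Starting from $S=\emptyset$, insert items one at a time so that $S$ passes through $S_0,S_1,\dots,S_h$. Inserting an item of bucket $j$ raises $\val_j(S)$ by some $\delta\in(0,1]$, which is found from the stored value of $\tp_j(S)$. It raises all later values by $1$. So an insertion amounts to two \emph{suffix additions}: $\delta$ is added from index $j$ on, and $1-\delta$ from index $j+1$ on (if $j<h$).

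Call an index $j$ \emph{live} if $\val_j>\val_{j'}$ for all $j'>j$. (A similar list of suffix maxima is used in~\cite{TLC24}.) Initially $\val_j=-j$ and all indices are live. The index $h$ is always live, and a nonnegative suffix addition never revives an index. The first live index maximizes $\val_j$. We store its value, the list of live indices, and the differences between consecutive live values.

For a suffix addition from $j$ on, find the least live index $j'\ge j$. If $j'$ is first in the list, increase the stored value. Otherwise, decrease the difference between $j'$ and its predecessor. Then delete predecessors of $j'$ as long as their values are at most $\val_{j'}$, updating the stored numbers in constant time per deletion. No other index is affected. By~\cite{GT85}, all of this takes $O(h)$ time in total.

When $S=S_k$, we record $P(S_k)$ and $\sigma_k=\tp_j(S_k)$, where $j$ is the first live index. Neither this index nor any $\tp_j$ ever decreases, so the $\sigma_k$ are nondecreasing.

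\medskip\noindent{\bf Stage 2.} The sets $U_k=\{i\in S_k\mid a_i\le\sigma_k\}$ are nested. For $1\le k\le h$, let $I_k=U_k-U_{k-1}$. Locating each $a_i$ exactly among the $\sigma_k$ could be expensive, so we proceed as follows. Let $j_k=\lfloor\sigma_k\rfloor$. Since $\sigma_k=\tp_{j_k}(S_k)$, we have $U_k=\{i\in S_k\mid\lfloor a_i\rfloor\le j_k\}$. For each $j$, tabulate the least $k$ with $j_k\ge j$, if there is one. The least $k$ with $i\in U_k$ is then found in constant time for each $i$. So the disjoint sets $I_k$ are built in $O(h)$ time.

Let $P_k$ be the function $P$ on the item set $I_k$ with the numbers $a_i'=\max\{0,a_i-\sigma_{k-1}\}$.

\begin{lemma}\label{lem:split}
If $S_{k-1}\subseteq S\subseteq S_k$, then $P(S)=P(S_{k-1})+P_k(S\cap I_k)$.
\end{lemma}
\begin{proof}
We have
\begin{align*}
\cnt(S,\sigma)-\sigma&=(\cnt(S_{k-1},\sigma)-\sigma)+\cnt(S-S_{k-1},\sigma)\\
&=(\cnt(S_k,\sigma)-\sigma)-\cnt(S_k-S,\sigma).
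\end{align*}
Counts are nondecreasing in $\sigma$. So the first line shows that no $\sigma<\sigma_{k-1}$ is better than $\sigma_{k-1}$, and the second shows that no $\sigma>\sigma_k$ is better than $\sigma_k$. For $\sigma\in[\sigma_{k-1},\sigma_k]$, the set counted by $\cnt(S,\sigma)$ contains $U_{k-1}$ and is contained in $U_k$. Hence, with $\sigma'=\sigma-\sigma_{k-1}$,
\[
\cnt(S,\sigma)-\sigma=(|U_{k-1}|-\sigma_{k-1})+(|\{i\in S\cap I_k\mid a_i'\le\sigma'\}|-\sigma').
\]
The first term is $P(S_{k-1})$. The maximum of the second over $0\le\sigma'\le\sigma_k-\sigma_{k-1}$ is $P_k(S\cap I_k)$, because every $a_i'$ lies in this range.
\end{proof}

\noindent{\bf Stage 3.} Fix $k$. A \emph{prefix} of $I_k$ is an initial segment in the order of nondecreasing $c_i$, with ties broken by a fixed numbering of the items. We find the longest prefix $W$ with $P_k(W)\le1$ in $O(|I_k|+1)$ time, without computing this order.

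The condition $P_k(W)\le1$ says that, for every integer $j\ge0$, at most $j+1$ items of $W$ have $\lfloor a_i'\rfloor\le j$. After capping the $a'_i$ at $|I_k|$, list the items by $\lfloor a_i'\rfloor$ using a counting sort, and give item $i$ the \emph{capacity} $\lfloor a_i'\rfloor+1$. Call a set \emph{feasible} if, at each position of the list, the number of its items up to that position is at most the capacity there. Then $P_k(W)\le1$ if and only if $W$ is feasible.

For any list of $q\ge1$ items with nonnegative capacities, the longest feasible prefix can be found as follows. Select the prefix $L$ of size $\lceil q/2\rceil$, and check its feasibility by a scan.
\begin{itemize}
\item If $L$ is infeasible, reject the last item of the prefix $L$ and all items outside $L$.
\item If $L$ is feasible, accept its items. Subtract from each capacity the number of items of $L$ up to that position.
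\end{itemize}
Now remove the accepted or rejected items from the list. The constraint at a removed position passes to the nearest surviving position before it, which keeps the smaller of the two capacities. If there is no such position, the constraint already holds and is dropped. What remains is a problem of the same kind with at most $q/2$ items. Each round takes $O(q)$ time, so the total is linear.

\medskip\noindent{\bf Stage 4.} Many prefixes may be contained in $W$. The next lemma reduces them to sets that omit just one item of $W$.

\begin{lemma}\label{lem:one}
Suppose $P_k(W)\le1$ and $S\subsetneq W$. If $i$ minimizes $a_i'$ over $W-S$, then $P_k(S)=P_k(W-\{i\})$.
\end{lemma}
\begin{proof}
For $\sigma<a_i'$, the sets $S$ and $W-\{i\}$ have the same count. For $\sigma\ge a_i'$, the term of $W-\{i\}$ is one less than that of $W$, and so it is at most $0\le P_k(S)$. Hence $P_k(W-\{i\})\le P_k(S)$. The reverse inequality holds by monotonicity.
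\end{proof}

For each $1\le k\le h$, we form the following \emph{candidates}:
\begin{itemize}
\item[(i)] $G(t_{k-1})$ and $G(t_k)$;
\item[(ii)] $c_i-P(S_{k-1})-P_k(W-\{i\})$ for each $i\in W$;
\item[(iii)] $c_i-P(S_{k-1})-P_k(W)$, where $i$ is the first item after the prefix $W$, if $W\ne I_k$.
\end{itemize}
By Lemma~\ref{lem:allbutone}, they are computed in $O(|I_k|+1)$ time, and hence in $O(h)$ time for all $k$. We claim that the largest candidate is $G^*$.

Consider a candidate of type (ii) or (iii), with item $i$. Since $i\in S_k$, we have $c_i<t_k$. If $c_i\ge t_{k-1}$, then Lemma~\ref{lem:split} applies to $S(c_i)$, and $S(c_i)\cap I_k\subseteq W-\{i\}$. If $c_i<t_{k-1}$, then $P(S(c_i))\le P(S_{k-1})$. In both cases the candidate is at most $G(c_i)$. So no candidate exceeds $G^*$.

Conversely, let $t\in[t_{k-1},t_k]$ and $S=S(t)\cap I_k$. By Lemma~\ref{lem:split}, $G(t)=t-P(S_{k-1})-P_k(S)$. Both $S$ and $W$ are prefixes, so one of the following cases occurs.
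\begin{itemize}
\item $S\supsetneq W$. Then $P_k(S)>1$ and $t\le t_{k-1}+1$, so $G(t)<G(t_{k-1})$.
\item $S=W=I_k$. Then $P(S(t))=P(S_k)$, so $G(t)\le G(t_k)$.
\item $S=W\ne I_k$. The item in (iii) has $c_i\ge t$, so its candidate is at least $G(t)$.
\item $S\subsetneq W$. The item in Lemma~\ref{lem:one} has $c_i\ge t$, so its candidate in (ii) is at least $G(t)$.
\end{itemize}
This proves the claim, and completes the proofs of Fact~\ref{fact:eval} and Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:algebraic}}\label{sec:lower}

Algorithm~\ref{alg:main} takes $O(n)$ floors, each of a number in $[0,\Delta]$. Replacing each by a binary search gives the upper bound.

For the lower bound we use Ben-Or's theorem~\cite{BO83}: an algebraic computation tree that decides membership in a subset of $\mathbb{R}^N$ with $K$ connected components has depth at least $\gamma_1\log K-\gamma_2N$, where $\gamma_1,\gamma_2>0$ are absolute constants. By scaling, assume $\rho=1$. All weights below are deterministic, so the minmax-regret broadcast centers are exactly the broadcast centers.

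Let $h=\Delta-1$, $\varepsilon=1/(3h)$, and $t^*=h+2(k-1)$. Take $k$ stars with centers $z_1,\dots,z_k$ and $h$ leaves each. Put $p_1=z_1$. For $2\le j\le k$, join a new vertex $p_j$ to $p_{j-1}$ by an edge of weight $1$, and to $z_j$ by an edge of weight $2(j-2)$. Finally, attach a path $(p_k,v,v')$ whose edges have weights $\omega=t^*+h^2$ and $t^*+\varepsilon-1$, respectively. This tree has $k(\Delta+1)+1$ vertices and maximum degree $\Delta$. The $kh$ weights within the stars are the variables. Call an input \emph{admissible} if they lie in $[0,h^2]$ and sum to at least $h(h-1)/2$ in each star.

Fix an admissible input. Let $\delta_j=b(z_j|v)-h$ and $\delta=\max_j\delta_j$. If the weights in star $j$ are $f_1\ge\dots\ge f_h$, then $\delta_j=\max_i\{f_i-(h-i)\}$. The numbers $f_i-(h-i)$ have a nonnegative sum, so $0\le\delta_j\le h^2$. If $\delta_j\le\varepsilon$, then each of them lies in $[-(h-1)\varepsilon,\varepsilon]$. Hence an admissible input with $\delta\le\varepsilon$ is within $1/3$, in every coordinate, of one of the $(h!)^k$ \emph{permutation inputs}, in which each star has the weights $0,1,\dots,h-1$ in some order. These inputs are admissible and have $\delta=0$.

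Let $e_j=b(p_j|v)-h-2(j-1)$, so that $e_1=\delta_1$. Comparing the two calling orders at $p_j$ gives
\[
e_j=\min\{\max\{e_{j-1},\delta_j\},\ \max\{e_{j-1}+1,\delta_j-1\}\}\qquad(2\le j\le k).
\]
By induction, $\min\{1,\delta\}\le e_k\le\delta$. Since $\omega$ is at least both $b(p_k|v)=t^*+e_k$ and $b(v|p_k)=t^*+\varepsilon$, inequality (\ref{eq:insert}) gives
\[
b(v)=1+\omega+t^*+e_k,\qquad b(p_k)=1+\omega+t^*+\varepsilon .
\]
By Lemma~\ref{lem:path}(a), every other vertex is strictly worse than one of these two. So the only broadcast center is $v$ if $\delta<\varepsilon$, and $p_k$ if $\delta>\varepsilon$.

Now take a correct computation tree of depth $\ell$, and let $\mathcal W$ be the set of admissible inputs on which it outputs $v$. Membership in $\mathcal W$ can be decided with depth $\ell+O(n)$. The set $\mathcal W$ contains all permutation inputs, and all its members have $\delta\le\varepsilon$. So the permutation inputs lie in distinct components of $\mathcal W$, and $\ell+O(n)\ge\gamma_1k\log(h!)$.

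Also, every variable must be read on a permutation input, since raising any one of them to $h^2$ changes the center from $v$ to $p_k$. So $\ell=\Omega(n)$, and this argument applies equally to algorithms that take floors. Combining the two bounds gives $\ell=\Omega(k\log(h!))=\Omega(n\log\Delta)$.

\section{Conclusion}\label{sec:concl}

We have determined the complexity of finding a minmax-regret broadcast center of a tree under the postal model. It is $\Theta(n)$ with the floor function, and, for $\rho>0$, $\Theta(n\log\Delta)$ in the algebraic computation tree model. The lower bounds hold for deterministic weights. So, in either model, interval uncertainty costs only a constant factor.

Two questions remain. The algorithm computes the maximum regret of any one vertex in linear time, but we do not know how fast the maximum regrets of all vertices can be computed together. Also, Lemmas~\ref{lem:path} and~\ref{lem:round} rely on all vertices having the same connection time. It would be interesting to know whether linear time is possible when the connection time depends on the sender.

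\end{document}
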